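# Twisted Alexander polynomials and existence of a surjective homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitano, Suzuki and Wada proved that a surjective homomorphism forces divisibility of twisted Alexander polynomials. We prove a converse for meridian-preserving surjections onto torus knot groups, under a condition on the classical Alexander polynomial of the source. For the trefoil, the condition is that $(t^2-t+1)^2$ does not divide this polynomial. A second converse treats hyperbolic fibered knots when the genera agree and the polynomials are nonzero.

## 1 Introduction

Let $K,K'$ be knots in $S^3$ with groups $G(K),G(K')$ and chosen meridians $\mu,\mu'$. A surjective homomorphism $\varphi\colon G(K)\to G(K')$ is *meridional* if $\varphi(\mu)=\mu'$. By the main theorem of Kitano, Suzuki and Wada [KSW], the twisted Alexander polynomial $\Delta_{K,\rho'\circ\varphi}$ is then divisible by $\Delta_{K',\rho'}$ for every representation $\rho'$. So the following condition is necessary for $\varphi$ to exist.

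> $(*)$ For every surjection $f'$ of $G(K')$ onto a finite group $Q$, there is a homomorphism $f\colon G(K)\to Q$ with $f(\mu)=f'(\mu')$ such that $\Delta_{K,\sigma\circ f}$ is divisible by $\Delta_{K',\sigma\circ f'}$ for every $\sigma\colon Q\to GL(n;\mathbb Z)$.

We show that it is also sufficient in two situations.

**Main theorem.**

1. *Let $K'$ be the $(p,q)$ torus knot. Suppose that at most $(p-1)(q-1)$ roots of the Alexander polynomial of $K$, counted with multiplicity, are $pq$-th roots of unity. Then a meridional surjection $G(K)\to G(K')$ exists if and only if $(*)$ holds. Solvable groups $Q$ suffice.*
2. *Let $K'$ be a hyperbolic fibered knot, and suppose that the genera satisfy $g(K)\le g(K')$. If $(*)$ holds with $f$ surjective and the polynomials nonzero, then there is a surjection $G(K)\to G(K')$ taking a meridian to a meridian.*

Divisibility has been used to exclude surjections in [KSW], [KS] and [CS], while existing surjections were constructed by other means. We know of no earlier converse for a nontrivial knot $K'$. Part (1) concerns Murasugi's problem, recalled in [KSW], of deciding which knot groups map onto the trefoil group. Part (2) is the case of equality in the inequality $g(K)\ge g(K')$, which is classical for fibered $K'$ and is due in general to Sánchez-Peralta [SP].

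The closest related results recover *isomorphisms* from finite quotients. They are due to Boileau and Friedl [BF] for torus knots and to Xu [X] for hyperbolic manifolds. Xu's theorem is used in (2) only. We do not prove a converse beyond the two stated cases. In particular, (1) does not treat non-meridional surjections.

The algebraic tools are in §3. The two parts are proved in §4 and §5, and §6 gives examples.

## 2 Twisted Alexander polynomial

Write $G=G(K)$. Let $\mathcal C$ be its commutator subgroup, $\lambda\in[\mathcal C,\mathcal C]$ the longitude commuting with $\mu$, and $\alpha\colon G\to\langle t\rangle$ the abelianization with $\alpha(\mu)=t$. Take a Wirtinger presentation with generators $x_1,\dots,x_u=\mu$ and relators $r_1,\dots,r_{u-1}$. For $\rho\colon G\to GL(n;R)$ with $R$ a unique factorization domain, Wada's invariant [W] is
$$\Delta_{K,\rho}=\frac{\det\big((\rho\otimes\alpha)(\partial r_i/\partial x_j)\big)_{i,j<u}}{\det(t\rho(\mu)-1)},$$
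defined up to a unit of $R[t^{\pm1}]$. Divisibility means that one invariant is a Laurent polynomial times the other.

We write $\Delta_K$ for the classical polynomial. For a homomorphism $f$ to a finite group $Q$, we write $\Delta_{K,f}$ for the invariant of the regular representation of $Q$ composed with $f$. We use two standard facts; see [KL].

**(A)** $\Delta_{K,f}\ne0$ if and only if the knot exterior is acyclic with coefficients $\mathbb Q(t)[Q]$. In that case $\Delta_{K,f}$ is, up to a unit of $\mathbb Q[t^{\pm1}]$, the order of $H_1(\mathcal C;\mathbb Q[Q])$ divided by the order of $H_0(\mathcal C;\mathbb Q[Q])$.

**(B)** If $f$ has cyclic image of order $o$, then up to a unit
$$\Delta_{K,f}=\prod_{\zeta^o=1}\Big(\frac{\Delta_K(\zeta t)}{\zeta t-1}\Big)^{|Q|/o}.$$

A *surface word* in a free group is a product $[a_1,b_1]\cdots[a_g,b_g]$, where $a_1,b_1,\dots,a_g,b_g$ is a basis and $[a,b]=aba^{-1}b^{-1}$.

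**Lemma 2.1.** *Let $\theta$ be an automorphism of a free group $\Pi$ fixing a surface word. If there is a surjection $G\to\Pi\rtimes_\theta\langle\tau\rangle$ taking $\mu$ to $\tau$, then $\Pi\rtimes_\theta\langle\tau\rangle$ is the group of a fibered knot with meridian $\tau$.*

*Proof.* By the Dehn–Nielsen–Baer theorem, $\theta$ is induced by a surface homeomorphism fixing the boundary. The associated open book is simply connected, since $\tau$ normally generates the semidirect product. By the Poincaré conjecture, proved by Perelman, it is $S^3$. ∎

## 3 Linear equations over group rings

The division ring in the first lemma comes from Eizenbud and Lichtman [EL]. Comparing expansions in opposite directions is familiar from Novikov homology; see [K].

**Lemma 3.1.** *Let $\Pi=\Pi_1\supset\Pi_2\supset\cdots$ be a central series with trivial intersection, such that each $N_c=\Pi/\Pi_c$ is finitely generated and torsion-free. Let $\mathbb K_c$ be the skew field of fractions of $\mathbb ZN_c$, and let $Ax=b$ be a finite linear system over $\mathbb Z\Pi$.*

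*Suppose that for every $c$ the reduced system is solvable over $\mathbb K_c$, that all its solutions have the same first coordinate $\xi_c$, and that $\xi_c\in\mathbb ZN_c$. Then one element of $\mathbb Z\Pi$ reduces to $\xi_c$ for all large $c$.*

*Proof.* Order each $\Pi_c/\Pi_{c+1}$. This gives compatible bi-invariant orders on $\Pi$ and the $N_c$. Let $\mathbb Q((\Pi))$ be the Malcev–Neumann skew field of series with well-ordered support.

Let $E_c$ consist of the series whose support meets each coset of $\Pi_c$ in a finite set. It is a subring, and $E_c\subset E_{c+1}$. Summing coefficients over cosets defines a ring homomorphism $\pi_c\colon E_c\to\mathbb Q((N_c))$.

The union $E=\bigcup E_c$ is a skew field. Indeed, let $0\ne u\in E$, and let $g$ be the least element of its support. For large $c$, no other element of the support lies in $g\Pi_c$. Hence $u=ag(1-w)$, where $a\in\mathbb Q^\times$, $w\in E_c$, and the support of $w$ projects to a well-ordered set of positive elements of $N_c$. By Neumann's lemma, each element of $N_c$ is a product of elements of this set in only finitely many ways. Thus $\sum_jw^j\in E_c$, and $u$ is invertible in $E_c$.

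Choose invertible matrices $U,V$ over $E$ such that $J=UAV$ is diagonal with entries $0$ and $1$. Put $x=VJ^{T}Ub$. For large $c$, the matrices $U^{\pm1},V^{\pm1}$ have entries in $E_c$. Since the reduced system is solvable and $JJ^TJ=J$, the vector $\pi_c(x)$ is a solution of it. Uniqueness of the first coordinate persists under the extension $\mathbb K_c\subset\mathbb Q((N_c))$. So $\pi_c(x_1)=\xi_c$.

The opposite order gives a second series $x_1'$ with the same property. Given $g\in\Pi$, for large $c$ the coset $g\Pi_c$ meets the two supports in at most the point $g$. So the coefficient of $g$ in either series is an integer coefficient of $\xi_c$, and $x_1=x_1'$. The common support is well-ordered in both directions, hence finite. ∎

**Lemma 3.2.** *Let $N$ be finitely generated, torsion-free and nilpotent. Put $\Lambda=\mathbb ZN$ and $\widehat\Lambda=\widehat{\mathbb Z}[[\widehat N]]$.*

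1. *$\widehat\Lambda$ is faithfully flat over $\Lambda$ on both sides.*
2. *Let $M$ be a finitely generated $\Lambda$-module of rank at most $k$, and $\overline M$ its quotient by the torsion submodule. Any surjection $\widehat\Lambda\otimes M\to\widehat\Lambda^k$ induces an isomorphism $\widehat\Lambda\otimes\overline M\cong\widehat\Lambda^k$.*

*Proof.* (1) The ring $\Lambda$ is a Noetherian domain, and its finitely generated modules are residually finite by Hall's theorem [H]. For such a module, $\widehat\Lambda\otimes M$ is the profinite completion of $M$. If $M''\subset M'\subset M$ with $M'/M''$ finite, then $M'/M''$ embeds in a finite quotient of $M/M''$. So completion is exact, and it is faithful by residual finiteness.

(2) By (1), nonzero elements of $\Lambda$ are not zero divisors in $\widehat\Lambda$. So the surjection factors through $\widehat\Lambda\otimes\overline M$; let $X$ be its kernel there. Since $\overline M$ embeds in $\Lambda^k$, we obtain an embedding $X\oplus\widehat\Lambda^k\to\widehat\Lambda^k$. By iteration, $\widehat\Lambda^k$ contains an infinite direct sum of copies of $X$.

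For a prime $\ell$, let $N_\ell$ be the pro-$\ell$ completion, and let $P$ be a finite quotient of $N$ of order prime to $\ell$. The ring $\mathbb Z_\ell[[N_\ell\times P]]$ is a direct factor of $\widehat\Lambda$, and it is Noetherian [L]. So $X$ vanishes in this factor. These factors separate the points of $\widehat\Lambda$, and therefore $X=0$. ∎

Now let $F$ be free on $x_1,\dots,x_k$, with $k\ge2$. We use the following completions:

- $\widetilde F$ is the prosolvable completion and $F_\ell$ the pro-$\ell$ completion;
- $\widehat F_c$ is the profinite completion of $F/\gamma_cF$, where $\gamma_c$ is the lower central series;
- $F^{\rm nil}=\varprojlim\widehat F_c=\prod_\ell F_\ell$.

The augmentation ideal of $\Omega=\widehat{\mathbb Z}[[\widetilde F]]$ is free on the $x_i-1$, both as a left and as a right module. For this and other standard facts on free profinite groups, see [RZ].

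**Lemma 3.3.** *If $N\subset\widehat F_c$ is a finitely generated dense subgroup with $b_1(N)\le k$, then $\widehat N=\widehat F_c$.*

*Proof.* The group $N$ is torsion-free nilpotent, and its Hirsch length is at most that of $F/\gamma_cF$. For each $\ell$, the surjection between the pro-$\ell$ parts therefore has a kernel of dimension zero. This kernel is finite, hence trivial. ∎

For the rest of this section, let $H$ be finitely presented with $b_1(H)\le k$, and let $\Phi\colon H\to\widetilde F$ have dense image. Let $\Pi$ and $N_c$ be the images of $H$ in $F^{\rm nil}$ and $\widehat F_c$. Put $\Lambda=\mathbb Z\Pi$ and $\Lambda_c=\mathbb ZN_c$. Lemma 3.3 gives $\widehat N_c=\widehat F_c$, and Lemma 3.1 applies to $\Pi$.

Let $I_H$ be the augmentation ideal. We regard a derivation $D\colon H\to V$ as a left module map $I_H\to V$, with $D(h)=D(h-1)$.

The modules $\Lambda_c\otimes_HI_H$ and $I_H\otimes_H\Lambda_c$ have rank at most $k$. Indeed, they are presented by Fox matrices whose augmentations present $H_1(H)$. A square submatrix with nonzero augmented determinant is invertible over $\mathbb Z_\ell[P]$ for all finite $\ell$-quotients $P$ of $N_c$, where $\ell$ is a prime not dividing that determinant. As $N_c$ is residually an $\ell$-group, the submatrix is nonsingular over $\mathbb K_c$.

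Let $L_c$ and $R_c$ be the quotients of these two modules by torsion. By density, the left and right Fox derivatives of $\Phi$ map the completed modules onto $\widehat\Lambda_c^k$. Lemma 3.2 gives
$$\widehat\Lambda_c\otimes L_c\cong\widehat\Lambda_c^k,\qquad R_c\otimes\widehat\Lambda_c\cong\widehat\Lambda_c^k,\tag{1}$$
with bases corresponding to the $x_i-1$.

**Proposition 3.4.** *If $F\subset H$ and $\Phi$ is the identity on $F$, then $\Pi=F$.*

*Proof.* By (1) and faithful flatness, the $x_i-1$ form a basis of $L_c$. So there is a unique derivation $D_j\colon H\to\mathbb K_c$ with $D_j(x_i)=\delta_{ij}$, and it takes values in $\Lambda_c$.

Its values on the generators of $H$ are defined by a finite linear system over $\Lambda$ that does not depend on $c$. Lemma 3.1 lifts $D_j$ to a derivation with values in $\Lambda$. The identity
$$h-1=\sum_jD_j(h)(x_j-1)$$
holds in $\Lambda_c$ for all large $c$, hence in $\Lambda$. Applying it to the trivial coset in $\mathbb Z[\Pi/F]$ shows that the image of $h$ lies in $F$. ∎

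In the next proposition a single element takes the place of the basis. The pairing in its proof is the homotopy intersection form of Turaev [T].

**Proposition 3.5.** *Suppose that $\Phi(H)$ contains a surface word $\nu$ of $F$. Then $\Pi$ is free of rank $k$, and $\nu$ is a surface word of $\Pi$.*

*Proof.* Take the basis $(x_i)=(a_1,b_1,\dots,a_g,b_g)$ with $\nu=\prod_j[a_j,b_j]$. Let $\nu_j$ be the product of the first $j-1$ commutators, and put $y_j=\nu_ja_jb_j$. Then
$$\frac{\partial\nu}{\partial a_j}=(1-y_jb_jy_j^{-1})\,\nu_j,\qquad \frac{\partial\nu}{\partial b_j}=(1-y_ja_j^{-1}y_j^{-1})\,\nu_ja_j.$$
By induction on $j$, the elements $y_jb_jy_j^{-1}$ and $y_ja_j^{-1}y_j^{-1}$ generate $F$, so they form a basis. Hence the derivatives of $\nu$ form a basis of the right module $I_F$. Equivalently,
$$\nu-1=\sum_{i,l}(x_i-1)\,c_{il}\,(x_l-1)$$
with $C=(c_{il})$ invertible over $\mathbb ZF$.

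For each $z\in H$ there is therefore a unique continuous derivation $D_z\colon\widetilde F\to\Omega$ with $D_z(\nu)=\Phi(z)-1$. Let $\eta(h,z)$ be the image of $D_z(\Phi(h))$ in $\widehat{\mathbb Z}[[F^{\rm nil}]]$. We claim that $\eta(h,z)\in\Lambda$.

Choose $v\in H$ with $\Phi(v)=\nu$. It is trivial in $N_2\cong\mathbb Z^k$, so it has finite order $e$ in $H_1(H)=I_H/I_H^2$. Write
$$e(v-1)=\sum_ju_jw_j,\qquad u_j,w_j\in I_H.$$
For a derivation $D\colon H\to V$, put $\omega(D)=\sum_ju_j\otimes D(w_j)\in I_H\otimes_HV$. This defines a map of finitely generated right modules
$$\omega_c\colon\operatorname{Hom}(L_c,\Lambda_c)\to R_c.$$

Write $\Phi(u_j)=\sum_i(x_i-1)u_{ij}$ and $\Phi(w_j)=\sum_lw_{jl}(x_l-1)$. Freeness of the augmentation ideal of $\Omega$ on both sides gives $\sum_ju_{ij}w_{jl}=ec_{il}$. By flatness and (1), the completion of $\omega_c$ is thus the matrix $eC$ acting on $\widehat\Lambda_c^k$. It is injective, and it takes the reduction of $D_z$ to $e(z-1)\otimes1$.

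By faithful flatness, $\omega_c$ is injective and $e(z-1)\otimes1$ lies in its image. So the equation
$$\omega(D)=e(z-1)\otimes1\tag{2}$$
has exactly one solution among the derivations $H\to\mathbb K_c$. This solution takes values in $\Lambda_c$, and it is the reduction of $D_z\circ\Phi$.

A finite presentation of $H$ turns (2) into a finite linear system over $\Lambda$, independent of $c$. The unknowns are the values of $D$ on the generators, together with one auxiliary unknown for each relation of the right module $I_H$. Applying Lemma 3.1 to each value of $D$ proves the claim.

The ring $\Lambda$ embeds in $\mathbb Z_\ell[[F_\ell]]$. There $\eta(h,z)$ is the value at $h$ of the unique continuous derivation of $F_\ell$ taking $\nu$ to $z-1$. So $\eta$ factors through $\Pi\times\Pi$. Uniqueness of $D_z$ gives $\eta(h,zz')=\eta(h,z)z'+\eta(h,z')$. Thus each $\eta(w_j,\cdot)$ defines a right module map $I_\Pi\to\Lambda$, and
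$$e(z-1)=e\,\eta(\nu,z)=\sum_ju_j\,\eta(w_j,z).$$
By the dual basis lemma, the augmentation ideal of $\mathbb Q\Pi$ is projective. A torsion-free group with this property is free [D]. The rank of $\Pi$ is $b_1(\Pi)=k$, and so $\nu\in[\Pi,\Pi]$.

Finally, consider the map $D\mapsto D(\nu)$ from $\operatorname{Der}(\Pi,\Lambda)\cong\Lambda^k$ to $\Lambda$. Its image is $I_\Pi\cong\Lambda^k$, because $\eta(\nu,z)=z-1$. It is then injective, since $\Lambda$ embeds in a skew field. Hence $H^i(\Pi,\langle\nu\rangle;\Lambda)$ is $\mathbb Z$, with trivial action, for $i=2$ and vanishes otherwise. So $(\Pi,\langle\nu\rangle)$ is an orientable Poincaré duality pair of dimension two [BE]. Every such pair comes from a compact orientable surface and its boundary [EM]. ∎

## 4 Main theorem and the proof for torus knots

Put $m=pq$ and $k=(p-1)(q-1)$.

**Theorem 4.1.** *Let $K'$ be the $(p,q)$ torus knot, and suppose that at most $k$ roots of $\Delta_K$, counted with multiplicity, are $m$-th roots of unity. The following are equivalent.*

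- *(a) There is a meridional surjection $G(K)\to G(K')$.*
- *(b) Condition $(*)$ holds.*
- *(c) Condition $(*)$ holds for all solvable $Q$.*

*Proof.* The theorem of [KSW] shows that (a) implies (b), and (b) clearly implies (c). Assume (c).

Let $\Gamma\cong\mathbb Z/p*\mathbb Z/q$ be the quotient of $G(K')$ by its center. The fiber group of $K'$ maps isomorphically onto $F=[\Gamma,\Gamma]$, which is free of rank $k$ and has index $m$. The center is generated by the product of $\mu'^m$ and a longitude. So $\nu=\mu'^m\in F$ is a surface word.

We shall use the following observation twice. *If a proper open subgroup $U$ of $\widetilde F$ or of $F_\ell$ contains $\nu$, then $\nu$ has infinite order in the abelianization of $U$.* Indeed, $\nu$ is then a boundary curve of a covering surface with at least two boundary components.

For each finite solvable quotient of $\Gamma$, the homomorphisms $f$ allowed in $(*)$ form a nonempty finite set. These sets form an inverse system. An element of the limit is a homomorphism $\Phi$ from $G$ to the prosolvable completion of $\Gamma$, with $\Phi(\mu)=\mu'$, whose reductions all satisfy the divisibility in $(*)$. The subgroup $G_0=\alpha^{-1}\langle t^m\rangle$ maps into $\widetilde F$, and $\Phi(\mu^m)=\nu$.

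**Step 1: the image of $\mathcal C$ is dense in every $F_\ell$.** Let $B_1\subset B$ be the closures of the images of $\mathcal C$ and $G_0$ in $F_\ell$.

Suppose that $B_1=1$. Choose a finite quotient $f'\colon\Gamma\to Q$ in which $F$ maps to an $\ell$-group and $\mu'$ has order $o>m\deg\Delta_K$. The reduction $f$ of $\Phi$ has cyclic image of order $o$. For a nonzero rational function $h$, let $s(h)$ be the sum of its orders at the $m$-th roots of unity. By (B),
$$s(\Delta_{K,f})\le \frac{m\,|Q|\deg\Delta_K}{o}<|Q|.$$
The center of $G(K')$ acts trivially on $F$ and on $\mathbb Q[Q]$, so $t^m$ acts trivially on $H_*(F;\mathbb Q[Q])$. By (A),
$$s(\Delta_{K',f'})=\dim H_1(F;\mathbb Q[Q])-\dim H_0(F;\mathbb Q[Q])=(k-1)|Q|\ge|Q|.$$
This contradicts divisibility. Hence $B_1\ne1$.

Since $\Delta_K(1)=\pm1$, the group $H_1(\mathcal C;\mathbb F_\ell)$ is finite, so $B_1$ is finitely generated. A nontrivial finitely generated closed normal subgroup of a free pro-$\ell$ group is open. Therefore $H_1(\mathcal C)$ spans $B^{\rm ab}\otimes\mathbb Q_\ell$.

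The map $t-1$ is surjective on $H_1(\mathcal C)$, hence bijective on this vector space. As $t$ fixes $\nu$ and $B^{\rm ab}$ is torsion-free, $\nu$ vanishes in $B^{\rm ab}$. The observation gives $B=F_\ell$. The abelian quotient $B/B_1$ is topologically generated by $\nu$, so it is trivial.

**Step 2: $\Phi(\lambda)=\nu^d$ for a nonzero integer $d$.** The commuting elements $\Phi(\lambda)$ and $\nu$ lie in $\gamma_2\widetilde F$. Closed abelian subgroups of $\widetilde F$ are projective, hence procyclic. Since $\nu$ is part of a basis of $\gamma_2\widetilde F/\gamma_3\widetilde F$, it generates the procyclic group in question. Thus $\Phi(\lambda)=\nu^d$ with $d\in\widehat{\mathbb Z}$.

Let $M$ be the image of $\mathcal C$ in $\widehat F_4$. It is dense by Step 1. It is finitely generated, as a subgroup of the nilpotent image of $G_0$. The space $H_1(M;\mathbb Q)$ is a quotient of the Alexander module $H_1(\mathcal C;\mathbb Q)$ on which $t^m$ is unipotent. By the hypothesis on $\Delta_K$, the largest such quotient has dimension at most $k$. Lemma 3.3 gives $\widehat M=\widehat F_4$, and $H_1(M;\mathbb Q)$ is exactly this largest quotient.

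The commutator map
$$\beta\colon\gamma_2M/\gamma_3M\to\operatorname{Hom}(M/\gamma_2M,\gamma_3M)$$
is an injective map of free abelian groups, because its completion is the corresponding map for a free nilpotent group. The element $\nu\in\gamma_2\widehat M$ normalizes $M$. So the completed map takes its class $\bar\nu$ to an integral element, which forces $\bar\nu\in\gamma_2M/\gamma_3M$. The class $\bar\lambda=d\bar\nu$ is also integral, and $\bar\nu$ is primitive. Hence $d\in\mathbb Z$.

Write $\lambda=\prod[a_i,b_i]$ on a Seifert surface of $K$. Then $\bar\lambda=\sum a_i\wedge b_i$ in $\gamma_2M/\gamma_3M=\bigwedge^2H_1(M)$. By Milnor duality [M], the form
$$(u,v)\mapsto\sum_i\big(u(a_i)v(b_i)-u(b_i)v(a_i)\big)$$
on $H^1(\mathcal C;\mathbb Q)$ is nonsingular and $t$-invariant. It remains nonsingular on the generalized $1$-eigenspace of $t^m$, which is $H^1(M;\mathbb Q)$. So $\bar\lambda\ne0$ and $d\ne0$.

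**Step 3: a free quotient.** If an open subgroup $U\subset\widetilde F$ contains $\Phi(G_0)$, then $\nu^d=\Phi(\lambda)\in[U,U]$. The observation gives $U=\widetilde F$. So $\Phi(G_0)$ is dense.

The restriction of $\Phi$ to $G_0$ factors through
$$H=G_0/\langle\!\langle\lambda^{-1}\mu^{md}\rangle\!\rangle.$$
Now $H_1(G_0;\mathbb Q)$ is the direct sum of $H_1(\mathcal C;\mathbb Q)/(t^m-1)$ and the line spanned by $\mu^m$. The new relation kills this line, so $b_1(H)\le k$. By Proposition 3.5, the image $\Pi$ of $G_0$ in $F^{\rm nil}$ is free of rank $k$, with surface word $\nu$. The image of $\mathcal C$ is all of $\Pi$, since the quotient is cyclic and generated by $\nu\in[\Pi,\Pi]$.

**Step 4: identification of the quotient.** Conjugation by $\mu'$ induces an automorphism $\theta$ of $\Pi$ fixing $\nu$. The formula
$$x\mu^j\mapsto\Phi(x)\tau^j\qquad(x\in\mathcal C)$$
defines a surjection $G\to\Pi\rtimes_\theta\langle\tau\rangle$. By Lemma 2.1, the target is the group of a fibered knot $K''$ with meridian $\tau$.

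The nontrivial element $\tau^m\nu^{-1}$ is central, so $K''$ is a torus knot [BZ]. The equivariant isomorphism $H_1(\Pi)\otimes\widehat{\mathbb Z}\cong H_1(F)\otimes\widehat{\mathbb Z}$ gives $\Delta_{K''}=\Delta_{K'}$. Hence $K''$ is $K'$ or its mirror image. Torus knots are invertible, so there is an isomorphism $G(K'')\to G(K')$ taking $\tau$ to $\mu'$. This proves (a). ∎

## 5 The case of hyperbolic fibered knots

Part (2) of the main theorem follows from the next statement, which uses only nonvanishing. The proof begins with an argument of Friedl and Vidussi [FV].

**Theorem 5.1.** *Let $K'$ be a nontrivial fibered knot and $g(K)\le g(K')$. Suppose that every finite quotient $Q$ of $G(K')$ admits a surjection $f\colon G(K)\to Q$ with $\Delta_{K,f}\ne0$. Then $G(K)$ has a meridional surjection onto the group of a fibered knot $K''$ with $\widehat{G(K'')}\cong\widehat{G(K')}$. If $K'$ is hyperbolic, there is a surjection $G(K)\to G(K')$ taking a meridian to a meridian.*

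*Proof.* Nonvanishing passes from $Q$ to its quotients, whose rational regular representations are summands of that of $Q$. An inverse limit gives a homomorphism with dense image
$$\Phi\colon G\to\widehat{G(K')}=\widehat{F'}\rtimes\widehat{\mathbb Z},$$
where $F'$ is the fiber group, such that $\Delta_{K,f}\ne0$ for every finite reduction $f$. The subgroup $\Phi(\mathcal C)$ is dense in $\widehat{F'}$.

Let $S$ be a minimal genus Seifert surface of $K$, and let $Y$ be the exterior cut along $S$. Put $H=\pi_1Y$. Let $F_-,F_+\subset H$ be the two copies of $\pi_1S$; they are conjugate by $\mu$. By (A) and the Mayer–Vietoris sequence,
$$\dim H_j(S;\mathbb Q[Q])=\dim H_j(Y;\mathbb Q[Q])\qquad(j=0,1).\tag{3}$$

For $j=0$ this gives $f(F_-)=f(H)=f(F_+)$. So $f(\mu)$ normalizes $f(H)$, and $f(H)=f(\mathcal C)$. Thus $\Phi(F_\pm)$ is dense in $\widehat{F'}$. Since the rank of $F_\pm$ is at most that of $F'$, both maps $\widehat{F_\pm}\to\widehat{F'}$ are isomorphisms. We identify $F=F_-$ with its image, so that $\widehat{F'}=\widehat F$.

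Let $U$ be the kernel of $\widehat F\to Q$, and put $F_U=F\cap U$ and $H_U=H\cap\Phi^{-1}(U)$. For $j=1$, equation (3) says that $b_1(H_U)$ is the rank of $F_U$. By Proposition 3.4, $H_U$ and $F_U$ have the same image in the maximal pronilpotent quotient $U/U_\infty$.

Since $H=FH_U$, every $h\in H$ satisfies $\Phi(h)\in h_UU_\infty$ for some $h_U\in F$. Free groups are residually nilpotent, so $F\cap U_\infty=1$. For $U'\subset U$ we have $U'_\infty\subset U_\infty$, and therefore $h_{U'}=h_U$. The subgroups $U$ form a neighborhood basis of the identity, so $\Phi(h)\in F$. Hence $\Phi(H)=\Phi(F_-)$, and by symmetry $\Phi(H)=\Phi(F_+)$.

It follows that $\Phi(\mu)$ normalizes $F$. It fixes the surface word $\Phi(\lambda)$, and it topologically generates $\widehat{G(K')}/\widehat F\cong\widehat{\mathbb Z}$. So $\Phi(G)=F\rtimes\langle\Phi(\mu)\rangle$ has profinite completion $\widehat{G(K')}$. By Lemma 2.1 it is the group of a fibered knot $K''$.

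Suppose that $K'$ is hyperbolic. Hyperbolicity of a knot exterior is determined by the profinite completion of its group [WZ], so $K''$ is hyperbolic. Two lattices in $PSL(2;\mathbb C)$ with the same finite quotients are isomorphic [X]. Hence $G(K'')\cong G(K')$. By Mostow–Prasad rigidity and the Gordon–Luecke theorem, the isomorphism takes a meridian to a meridian. ∎

## 6 Examples

Let $K'$ be the trefoil $3_1$. The Alexander polynomial of a knot does not vanish at $1$, at $-1$, or at a primitive cube root of unity. So the hypothesis of Theorem 4.1 says only that $(t^2-t+1)^2$ does not divide $\Delta_K$. There is no restriction on the genus of $K$.

For every such knot, exactly one of the following holds:

- $G(K)$ maps meridionally onto $G(3_1)$;
- twisted Alexander polynomials of a single finite solvable group exclude such a surjection.

For instance,
$$\Delta_{8_{15}}=(t^2-t+1)(3t^2-5t+3),\qquad \Delta_{8_{11}}=(t^2-t+1)(2t^2-5t+2).$$
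Kitano and Suzuki [KS] found a surjection for $8_{15}$ and excluded one for $8_{11}$, using the nonsolvable group $SL(2;\mathbb F_5)$. By Theorem 4.1, a solvable group also witnesses the failure of $(*)$ for $8_{11}$.

Theorem 4.1 also weakens the hypothesis of [KSW] for these pairs. If $(*)$ holds for solvable groups, then every representation $\rho'$ of $G(K')$ over any unique factorization domain has a counterpart $\rho$ of $G(K)$, with the same image, such that $\Delta_{K',\rho'}$ divides $\Delta_{K,\rho}$.

The hypothesis of Theorem 5.1 is met by satellite knots as well. Let $K'$ be hyperbolic and fibered, and let $\gamma$ be an unknotted curve that is disjoint from a fiber and nontrivial in $G(K')$. Form $K$ by tying a figure eight knot into the strands passing through $\gamma$. Then $g(K)\le g(K')$, and for the natural surjection $\varphi$ the Mayer–Vietoris sequence gives
$$\Delta_{K,f'\circ\varphi}=\Delta_{K',f'}\cdot\det(T^2-3T+1),$$
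where $T$ is the matrix of $f'(\gamma)$ in the regular representation. The determinant is never zero, because the eigenvalues of $T$ are roots of unity.
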